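\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{proc}{Procedure}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}_n}
\newcommand{\Mh}{\widehat{\mathcal{M}}_n}
\newcommand{\mh}{\widehat{m}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\bh}{\widehat{b}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Il}{I_\lambda}
\newcommand{\Nl}{N_\lambda}
\newcommand{\pl}{p_\lambda}
\newcommand{\phl}{\widehat{p}_\lambda}
\newcommand{\bl}{\beta_\lambda}
\newcommand{\bhl}{\widehat{\beta}_\lambda}
\newcommand{\bW}{\widehat{\beta}^{W}_\lambda}
\newcommand{\Wl}{\overline{W}_\lambda}
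\newcommand{\vl}{\sigma^2_\lambda}
\newcommand{\vhl}{\widehat{\sigma}^2_\lambda}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\creg}{c_{\mathrm{r}}}
\newcommand{\Rs}{R_\star}
\newcommand{\lamm}{\lambda\in\Lambda_m}
\newcommand{\hyp}[1]{\textup{\textbf{(#1)}}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\card}{Card}

\title{A short proof of the oracle inequality\\ for resampling penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arlot (2009) proved that resampling penalties select among regressograms with a loss at most $1+o(1)$ times that of the oracle, in heteroscedastic regression with a random design. This paper gives a short, self-contained proof of that theorem, with the same assumptions and conclusions, for all five resampling schemes. The only concentration results used are the inequalities of Bernstein and Hoeffding for sums of independent variables. The argument needs no $U$-statistics, no computation of the expected ideal penalty, and no separate treatment of small, intermediate and large dimensions. It also gives an explicit rate for the leading constant.
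\end{abstract}

\section{Introduction}

A penalization procedure chooses among estimators by minimizing the empirical risk plus a correction for its optimism. In homoscedastic regression, Mallows' correction \cite{Mal73}, which is proportional to the dimension, is asymptotically optimal \cite{Shi81,Li87}. When the noise level varies, penalties of that shape can be suboptimal \cite{Arl08b}. One can then estimate the correction by resampling, as Efron \cite{Efr83} proposed with the bootstrap.

Arlot \cite{Arl09} extended this method to exchangeable weights, under the name {\em Resampling Penalization}. His main theorem is a pathwise oracle inequality for histogram models, with leading constant tending to one. Companion results concern $V$-fold penalties \cite{Arl08a} and the slope heuristics \cite{AM09}. Later work treats richer regression models with hold-out or $V$-fold penalties \cite{Sau13,NS17}, and resampling penalties in density estimation \cite{Ler12}.

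To our knowledge, the original proof is the only one available for this theorem, and it is long. It computes the expectations of the ideal and resampling penalties, concentrates each around its expectation, and locates both the selected model and the oracle in an intermediate range of dimensions. It relies on a technical appendix and on results from \cite{Arl08a}.

The goal of this paper is a proof that avoids most of these steps. It rests on three observations.

First, the estimation error and the penalty are sums over cells of {\em nonnegative} terms, multiplied by coefficients that depend only on the cell counts. These coefficients can be bounded and taken out {\em before} any concentration inequality is applied. Given the cell of each observation, two sums of independent variables remain, and they have exactly the same deterministic mean.

Second, the error on the cell counts of a model can be measured by the {\em ratio of its risk to the best risk}. One such bound covers all models. It bounds the loss of the oracle from below in one line, with no information on its dimension.

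Third, the resampling scheme enters only through the number of points resampled in a cell. A single bound on the generating function of this number replaces the separate studies of binomial, hypergeometric and Poisson inverse moments.

Several ingredients come from earlier work. The decomposition of the criterion, the expression of the penalty through within-cell variances, and the use of the lower bound $5/4$ to exclude overfitting are from \cite{Arl09}; see also \cite{AM09}. Measuring fluctuations relative to a deterministic risk goes back to Shibata \cite{Shi81} and Li \cite{Li87}. Lerasle \cite{Ler12} does so for resampling penalties in density estimation, where the loss has no random denominators. Inverse moments are treated by the classical devices of factorial series \cite{Ste45} and integration of the generating function \cite{CS72}. No result of these papers is assumed.

Section~\ref{sec.proc} defines the procedure. Section~\ref{sec.main} states the results and the two tools behind them. Section~\ref{sec.disc} compares the argument with the original one, and Section~\ref{sec.proofs} contains the proofs.

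\section{The Resampling Penalization procedure}\label{sec.proc}

\subsection{Framework}

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent with law $P$ on $\X\times\R$, and let $P_n$ be the empirical law of the last $n$ pairs. Put $s(x)=\E[Y\mid X=x]$ and $\sigma^2(x)=\var(Y\mid X=x)$. With the contrast $\gamma(t,(x,y))=(t(x)-y)^2$, the excess loss of a predictor $t$ is
\[
\ell(s,t):=P\gamma(t)-P\gamma(s)=\int (t(x)-s(x))^2\,dP(x,y).
\]

Each model $m$ in a finite collection $\M$ is given by a measurable partition $(\Il)_{\lamm}$ of $\X$ into $D_m$ cells of positive probability. For each cell, define
\[
\pl:=\Prob(X\in\Il),\qquad \bl:=\E[Y\mid X\in\Il],\qquad \vl:=\var(Y\mid X\in\Il).
\]
Let $\Nl$ be the number of $X_i$ in $\Il$, and $\phl:=\Nl/n$. When $\Nl\ge1$ and $\Nl\ge2$ respectively, let
\[
\bhl:=\frac1{\Nl}\sum_{X_i\in\Il}Y_i,\qquad
\vhl:=\frac1{\Nl-1}\sum_{X_i\in\Il}(Y_i-\bhl)^2 .
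\]
The best histogram on the partition is $s_m:=\sum_\lambda\bl\un_{\Il}$, and the regressogram is $\sh_m:=\sum_\lambda\bhl\un_{\Il}$. If a cell contains no observation, $\sh_m$ is undefined and we set $\ell(s,\sh_m)=+\infty$, as in \cite[Remark~9]{Arl09}.

\subsection{Resampling weights}\label{sec.weights}

The weight vector $W=(W_1,\dots,W_n)$ is independent of the data, and $\E_W$ denotes expectation over $W$ alone. Two schemes resample {\em with replacement}, and have normalizing constant $C_W:=1$:
\begin{itemize}
\item Efr: $W$ is multinomial with parameters $(n;1/n,\dots,1/n)$.
\item Poi: the $W_i$ are independent Poisson variables with mean $1$.
\end{itemize}
Three schemes resample {\em without replacement}. For these, $W_i=f^{-1}\un_{i\in J}$, where $J\subset\{1,\dots,n\}$ is random and $f=\Prob(i\in J)$, and $C_W:=f/(1-f)$:
\begin{itemize}
\item Rad: the indices belong to $J$ independently, with probability $f=1/2$.
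\item Rho: $J$ is uniform among sets of size $q=\lfloor n/2\rfloor$, so that $f=q/n$.
\item Loo: the same with $q=n-1$.
\end{itemize}

\subsection{Resampling Penalization}

Let $\Wl:=\Nl^{-1}\sum_{X_i\in\Il}W_i$. When $\Wl>0$, let $\bW:=(\Nl\Wl)^{-1}\sum_{X_i\in\Il}W_iY_i$. The following is \cite[Procedure~1]{Arl09} with $C=C_W$.

\begin{proc}\label{proc}\hfill
\begin{enumerate}
\item Keep the models in $\Mh:=\{m\in\M:\ \min_{\lamm}\Nl\ge3\}$.
\item For $m\in\Mh$, compute
\begin{equation}\label{eq.pen}
\pen(m):=C_W\sum_{\lamm}\phl\Bigl(\E_W\bigl[(\bW-\bhl)^2\bigm|\Wl>0\bigr]
+\E_W\bigl[\Wl(\bW-\bhl)^2\un_{\Wl>0}\bigr]\Bigr).
\end{equation}
\item Choose $\mh$ minimizing $P_n\gamma(\sh_m)+\pen(m)$ over $\Mh$.
\end{enumerate}
\end{proc}

Ties are broken by any measurable rule. If $\Mh$ is empty, we take $\sh_{\mh}=0$.

\section{Main results}\label{sec.main}

We use the assumptions of \cite[Theorem~1]{Arl09}, with their original labels. Three concern the procedure:
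\begin{itemize}
\item[\hyp{P1}] $\card(\M)\le c_{\mathcal M}n^{\alpha_{\mathcal M}}$.
\item[\hyp{P2}] Some $m_0\in\M$ satisfies $\sqrt n\le D_{m_0}\le c_{\mathrm{rich}}\sqrt n$.
\item[\hyp{P3}] $W$ follows one of the five schemes of Section~\ref{sec.weights}.
\end{itemize}
Four involve the law of the data:
\begin{itemize}
\item[\hyp{Ab}] $|Y|\le A$ almost surely.
\item[\hyp{An}] $\sigma(X)\ge\smin>0$ almost surely.
\item[\hyp{Ap}] $C_{\mathrm b}^-D_m^{-\beta_1}\le\ell(s,s_m)\le C_{\mathrm b}^+D_m^{-\beta_2}$ for all $m\in\M$, where $\beta_1\ge\beta_2>0$ and $C_{\mathrm b}^\pm>0$.
\item[\hyp{Ar$^X_\ell$}] $D_m\min_{\lamm}\pl\ge\creg>0$ for all $m\in\M$.
\end{itemize}

\subsection{Oracle inequality}

\begin{theorem}\label{thm.main}
Make the seven assumptions above, let $n\ge2$, and let $\mh$ be given by Procedure~\ref{proc}. Take either $\varepsilon_n=(\ln n)^{-1/5}$, or $\varepsilon_n=n^{-\delta}$ with
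\[
0<\delta<\delta_0:=\min\Bigl\{\frac1{2(1+\beta_1)},\ \frac{\beta_2}4,\ \frac14\Bigr\}.
\]
There is a constant $K_1$ such that, with probability at least $1-K_1n^{-2}$,
\begin{equation}\label{eq.path}
\ell(s,\sh_{\mh})\le(1+\varepsilon_n)\inf_{m\in\M}\ell(s,\sh_m).
\end{equation}
In addition,
\begin{equation}\label{eq.mean}
\E\bigl[\ell(s,\sh_{\mh})\bigr]\le(1+\varepsilon_n)\,\E\Bigl[\inf_{m\in\M}\ell(s,\sh_m)\Bigr]+\frac{A^2K_1}{n^2}.
\end{equation}
The constant $K_1$ depends only on the constants in the assumptions and, in the second case, on $\delta$.
\end{theorem}

This is \cite[Theorem~1]{Arl09}, with an explicit value for $\delta_0(\beta_1,\beta_2)$. It is proved in Section~\ref{sec.pf.main}.

\subsection{A general result}

Assumptions \hyp{P1}, \hyp{P2} and \hyp{Ap} serve only to evaluate a probability bound that holds without them. Define
\[
b(m):=\ell(s,s_m),\qquad V(m):=\frac1n\sum_{\lamm}\vl,\qquad R(m):=b(m)+V(m).
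\]
We call $R(m)$ the {\em risk} of $m$; it is the usual approximation of the expected loss. Let
\[
\Rs:=\min_{m\in\M}R(m),\qquad
\Delta:=\smin^2\min\Bigl\{\frac{n\Rs}{A^4},\ \frac{\creg}{\Rs}\Bigr\}.
\]
Thus $\Delta$ is large when $1/n\ll\Rs\ll1$. The law of total variance and \hyp{An} give $\vl\ge\smin^2$. Together with \hyp{Ar$^X_\ell$}, this yields
\begin{equation}\label{eq.basic}
R(m)\ge\frac{\smin^2D_m}{n}
\qquad\text{and}\qquad
n\pl\ge\frac{\creg\smin^2}{R(m)}\ge\Delta\,\frac{\Rs}{R(m)}\quad(\lamm).
\end{equation}

\begin{theorem}\label{thm.gen}
Assume \hyp{P3}, \hyp{Ab}, \hyp{An}, \hyp{Ar$^X_\ell$} and $n\ge4$. For $0<\theta\le1/100$, outside an event of probability at most
\begin{equation}\label{eq.prob}
8\,e^{-\theta^2\Delta/72}\sum_{m\in\M}D_m,
\end{equation}
the set $\Mh$ is nonempty and $\ell(s,\sh_{\mh})\le(1+25\theta)\inf_{m\in\M}\ell(s,\sh_m)$.
\end{theorem}

Theorem~\ref{thm.gen} is proved in Section~\ref{sec.pf.gen}.

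\subsection{Probabilistic tools}

Two propositions are needed. The first contains everything we use about the weights.

\begin{proposition}\label{prop.pen}
Assume \hyp{P3} and $n\ge4$. There is a function $\rho$ on $\{3,\dots,n\}$, depending only on the law of $W$, such that
\[
\pen(m)=\frac1n\sum_{\lamm}\rho(\Nl)\,\vhl\qquad(m\in\Mh),
\]
and such that $\rho(k)\ge5/4$ and $|\rho(k)-2|\le25/k$ for every $k$.
\end{proposition}

The second does not involve the weights. It concerns the cell counts and the three quantities
\[
\bh(m):=P_n\gamma(s_m)-P_n\gamma(s),\quad
p_2(m):=\sum_{\lamm}\phl(\bhl-\bl)^2,\quad
\Vh(m):=\frac1n\sum_{\lamm}\vhl .
\]

\begin{proposition}\label{prop.conc}
Assume \hyp{Ab}, \hyp{An} and \hyp{Ar$^X_\ell$}, and let $0<\theta\le1$. Outside an event of probability at most \eqref{eq.prob}, every $m\in\M$ satisfies
\begin{align}
|\bh(m)-b(m)|&\le\theta R(m),\label{eq.a}\\
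|p_2(m)-V(m)|&\le\theta R(m)&&\text{if }\min\nolimits_{\lamm}\Nl\ge1,\label{eq.b}\\
|\Vh(m)-V(m)|&\le\theta R(m)&&\text{if }\min\nolimits_{\lamm}\Nl\ge2,\label{eq.c}\\
|\phl/\pl-1|&\le\theta R(m)/\Rs&&\text{for all }\lamm.\label{eq.d}
\end{align}
\end{proposition}

Propositions~\ref{prop.pen} and~\ref{prop.conc} are proved in Sections~\ref{sec.pf.pen} and~\ref{sec.pf.conc}.

\section{Discussion}\label{sec.disc}

\subsection{Comparison with the original proof}

In this subsection, numbered results accompanied by \cite{Arl09} refer to that paper.

{\em Concentration.} The original proof treats the penalty as a $U$-statistic, using a moment inequality from \cite{Arl08a}. It also concentrates the estimation error $\sum_\lambda\pl(\bhl-\bl)^2$ around its unconditional mean, in an appendix, and then compares the various means \cite[Propositions~1, 3 and~10, Lemma~14]{Arl09}. Here neither quantity is concentrated directly. They are bounded by multiples of $\Vh(m)$ and $p_2(m)$, whose conditional means both equal $V(m)$. The direct uses of Bernstein's inequality for $\bh(m)$ and $\Nl$ are common to both proofs.

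{\em Dimensions.} The proof of \cite[Lemma~7]{Arl09} splits the collection at $(\ln n)^{\gamma_1}$ and $cn/\ln n$. It then excludes each extreme range twice, for $\mh$ and for the oracle. Here small models need no separate argument, because all errors are relative to $R(m)\ge\Rs$. The oracle is never located, thanks to the form of \eqref{eq.d}. It only remains to check that $R(\mh)\le6\Rs$, which takes two lines.

{\em Weights.} The inverse moment bounds in \cite[Lemmas~4--6]{Arl09} use a different method for each law. These include a hypergeometric concentration inequality, numerical checks and a differential inequality. They are replaced by the integral \eqref{eq.inv}.

\subsection{Lower bound in (Ap)}

Fix $\tau\ge0$ and add it to $b$, $\bh$, $R$, every loss, and the criterion \eqref{eq.crit} below. The proofs of Proposition~\ref{prop.conc} and Theorem~\ref{thm.gen} remain valid word for word. Hence Theorem~\ref{thm.gen} holds with $\Rs+\tau$ in place of $\Rs$ in the definition of $\Delta$, and with an added remainder $25\theta\tau$.

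Take $\tau=(\ln n)^3/n$ and $\theta=(\ln n)^{-1/2}/100$. The upper bound on $\Rs$ in Section~\ref{sec.pf.main} then shows that $\theta^2\Delta$ is at least of order $(\ln n)^2$. So, without the lower bound in \hyp{Ap},
\[
\ell(s,\sh_{\mh})\le\bigl(1+(\ln n)^{-1/2}\bigr)\inf_{m\in\M}\ell(s,\sh_m)+\frac{(\ln n)^3}{n}
\]
with probability at least $1-K_1n^{-2}$. An inequality of this type, \cite[Remark~8]{Arl09}, is the starting point of the adaptivity theorem of that paper.

\subsection{Conclusion}

The oracle inequality requires only two facts about the weights: $\rho$ stays above a constant larger than one, and it tends to two. We do not revisit the other results of \cite{Arl09}, such as the variants for unbounded data or vanishing noise, the adaptivity theorem, and the second-order comparison of the weights. Its finer estimates also show that resampling penalties obey better deviation bounds than the ideal penalty. That fact is not needed here and is not recovered.

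\section{Proofs}\label{sec.proofs}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.pf.main}

Since $\ell(s,\sh_{\mh})\le4A^2$, both claims are trivial for $n<n_0$ when $K_1=4n_0^2$. We may therefore assume $n\ge n_0$, where $n_0\ge\max\{4,c_{\mathrm{rich}}^2\}$ depends only on the permitted constants.

A model with $D_m>n$ always has an empty cell. Deleting such models changes neither $\mh$ nor the infimum, and keeps $m_0$. After this deletion, $\sum_mD_m\le c_{\mathcal M}n^{\alpha_{\mathcal M}+1}$.

By \hyp{P2}, \hyp{Ap} and $\vl\le A^2$,
\[
\Rs\le R(m_0)\le C_{\mathrm b}^+n^{-\beta_2/2}+A^2c_{\mathrm{rich}}n^{-1/2}.
\]
By \hyp{Ap} and \eqref{eq.basic},
\[
\Rs\ge\inf_{D>0}\max\bigl\{C_{\mathrm b}^-D^{-\beta_1},\ \smin^2D/n\bigr\}
\ge\min\{C_{\mathrm b}^-,\smin^2\}\,n^{-\beta_1/(1+\beta_1)},
\]
as one sees by comparing $D$ with $n^{1/(1+\beta_1)}$. Hence $\Delta\ge\kappa n^{2\delta_0}$, where $\kappa>0$ depends only on the constants in the assumptions.

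Apply Theorem~\ref{thm.gen} with $\theta=\varepsilon_n/100$. For either choice of $\varepsilon_n$, the quantity $\theta^2\Delta$ grows at least like a positive power of $n$. So \eqref{eq.prob} is at most $n^{-2}$ once $n_0$ is large enough, which proves \eqref{eq.path}. The exceptional event contributes at most $4A^2n^{-2}$ to the expected loss, which proves \eqref{eq.mean}. \qed

\subsection{Proof of Theorem~\ref{thm.gen}}\label{sec.pf.gen}

We may assume $\theta^2\Delta\ge72$, since otherwise \eqref{eq.prob} exceeds one. We work on the event where \eqref{eq.a}--\eqref{eq.d} hold. Pythagoras' theorem, under $P$ and under $P_n$, gives
\begin{align}
\ell(s,\sh_m)&=b(m)+\sum_{\lamm}\pl(\bhl-\bl)^2,\label{eq.loss}\\
\crit(m):=P_n\gamma(\sh_m)+\pen(m)-P_n\gamma(s)&=\bh(m)-p_2(m)+\pen(m).\label{eq.crit}
\end{align}
The model $\mh$ minimizes $\crit$ over $\Mh$.

\paragraph{1. No loss is much smaller than $\Rs$.}
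Let $m$ have no empty cell, and put $r=R(m)/\Rs\ge1$. By \eqref{eq.d}, $\pl\ge\phl/(1+\theta r)$. So \eqref{eq.loss} and \eqref{eq.b} give
\begin{equation}\label{eq.low}
\ell(s,\sh_m)\ge\frac{b(m)+p_2(m)}{1+\theta r}\ge\frac{(1-\theta)\,r}{1+\theta r}\,\Rs\ge\frac{1-\theta}{1+\theta}\,\Rs .
\end{equation}
All other models have infinite loss, so the final bound holds for every $m\in\M$.

\paragraph{2. The criterion is accurate when $R(m)\le6\Rs$.}
For such a model, \eqref{eq.d} gives $\phl\ge(1-6\theta)\pl$. By \eqref{eq.basic},
\[
\Nl\ge(1-6\theta)\frac{\Delta}{6}\ge\frac{12(1-6\theta)}{\theta^2}\ge\frac{25}{\theta}.
\]
Hence $m\in\Mh$, and $|\rho(\Nl)-2|\le\theta$ by Proposition~\ref{prop.pen}. As the $\vhl$ are nonnegative, \eqref{eq.c} yields
\[
|\pen(m)-2V(m)|\le\theta\Vh(m)+2|\Vh(m)-V(m)|\le4\theta R(m).
\]
Combining these bounds with \eqref{eq.a}, \eqref{eq.b}, \eqref{eq.loss} and \eqref{eq.crit}, we obtain
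\begin{equation}\label{eq.good}
|\crit(m)-R(m)|\le6\theta R(m),\qquad
\ell(s,\sh_m)\le\frac{b(m)+p_2(m)}{1-6\theta}\le\frac{1+\theta}{1-6\theta}\,R(m).
\end{equation}

\paragraph{3. The selected model satisfies $R(\mh)\le6\Rs$.}
Step~2 applies to a minimizer of $R$. Therefore $\Mh$ is nonempty and $\crit(\mh)\le(1+6\theta)\Rs$. On the other hand, $\rho\ge5/4$ and \eqref{eq.a}--\eqref{eq.c} give, for every $m\in\Mh$,
\[
\crit(m)\ge\bh(m)-p_2(m)+\tfrac54\Vh(m)\ge b(m)+\tfrac14V(m)-\tfrac{13}4\theta R(m)\ge\tfrac15R(m).
\]
Thus $R(\mh)\le5(1+6\theta)\Rs\le6\Rs$.

\medskip
We can now apply \eqref{eq.good} to $\mh$. It gives $(1-6\theta)R(\mh)\le(1+6\theta)\Rs$ and then, with \eqref{eq.low},
\[
\ell(s,\sh_{\mh})\le\frac{(1+\theta)^2(1+6\theta)}{(1-\theta)(1-6\theta)^2}\,\inf_{m\in\M}\ell(s,\sh_m).
\]
The factor is a power series in $\theta$ with nonnegative coefficients, hence convex on $[0,1/100]$. It equals $1$ at $0$ and is less than $1.25$ at $1/100$, so it is at most $1+25\theta$. \qed

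\subsection{Resampling constants: proof of Proposition~\ref{prop.pen}}\label{sec.pf.pen}

Fix the data and a cell with $\Nl=k\ge3$. Let $T$ be the number of points resampled in this cell, counted with multiplicity. That is, $T=\sum_{X_i\in\Il}W_i$ for Efr and Poi, and $T=\card\{i\in J:X_i\in\Il\}$ for the other schemes. Its mean $\mu$ is $k$ or $kf$ respectively, and $\Wl=T/\mu$. Since $n\ge4$, we have $f\ge2/5$, so $\mu\ge6/5$ in all cases. Put
\[
\pi:=\Prob(T>0),\qquad H:=\mu\,\E[1/T\mid T>0].
\]

\paragraph{Formula for the penalty.}
Given $T\ge1$, $\bW$ is the average of $T$ uniform draws from the $k$ responses in the cell, with or without replacement according to the scheme. By the usual formulas for the variance of a sample mean,
\[
\E_W\bigl[(\bW-\bhl)^2\bigm|T\bigr]=\frac{k-1}{kT}\,\vhl
\qquad\text{or}\qquad
\Bigl(\frac1T-\frac1k\Bigr)\vhl ,
\]
respectively. Substituting in \eqref{eq.pen}, the cell contributes $\rho(k)\vhl/n$, where
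\begin{equation}\label{eq.rho}
\rho(k)=\frac{k-1}{k}\,(H+\pi)\quad\text{(Efr, Poi)},\qquad
\rho(k)=2+\frac{H+\pi-2}{1-f}\quad\text{(Rad, Rho, Loo)}.
\end{equation}

\paragraph{One bound for all schemes.}
We claim that
\begin{equation}\label{eq.pgf}
\E\bigl[(1-u)^T\bigr]\le e^{-\mu u}\qquad(0\le u\le1).
\end{equation}
The left side equals $(1-ku/n)^n$ for Efr and $e^{-ku}$ for Poi. For the other schemes, mark each of the $k$ points independently with probability $u$. The left side is then the probability that $J$ contains no marked point. The set $J$ avoids $j$ given indices with probability at most $(1-f)^j$: this is an equality for Rad, and for Rho and Loo the probability is $\prod_{i=0}^{j-1}(1-q/(n-i))_+$. Averaging over the marks gives the bound $(1-fu)^k$, which proves \eqref{eq.pgf}.

Taking $u=1$ gives $1-\pi\le e^{-\mu}\le1/\mu$, and in particular $\pi\ge2/3$. Without replacement, we also get $1-\pi\le(1-f)^k$.

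For an integer $t\ge1$,
\[
\frac1t\le\frac1{t+1}+\frac3{(t+1)(t+2)}=\int_0^1(1+3u)(1-u)^t\,du .
\]
Hence, by \eqref{eq.pgf},
\begin{equation}\label{eq.inv}
\pi H=\mu\,\E\bigl[T^{-1}\un_{T>0}\bigr]\le\mu\int_0^\infty(1+3u)e^{-\mu u}\,du=1+\frac3\mu .
\end{equation}
So $H-1\le(3/\mu+1-\pi)/\pi\le6/\mu$. Jensen's inequality gives $H\ge\mu/\E[T\mid T>0]=\pi$. Altogether,
\begin{equation}\label{eq.H}
H+\pi\ge2\pi\qquad\text{and}\qquad|H+\pi-2|\le6/\mu .
\end{equation}

\paragraph{Bounds on $\rho$.}
Insert \eqref{eq.H} into \eqref{eq.rho}. For Efr and Poi,
\[
\rho(k)\ge\tfrac43(1-e^{-3})>\tfrac54,\qquad|\rho(k)-2|\le8/k .
\]
For the other three schemes,
\[
\rho(k)\ge2-2(1-f)^{k-1}\ge2-2(3/5)^2>\tfrac54,\qquad|\rho(k)-2|\le\frac6{kf(1-f)} .
\]
The last bound is at most $25/k$ for Rad and Rho, because $2/5\le f\le1/2$. For Loo we compute directly. Here $T=k-1$ with probability $k/n$, and $T=k$ otherwise. So $\pi=1$, $H=f\bigl(1+\frac{k}{n(k-1)}\bigr)$, and
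\[
\rho(k)-2=n(H-1)=\frac{n-k}{n(k-1)}\in[0,2/k].
\]
This completes the proof. \qed

\begin{remark}
Formula \eqref{eq.rho} is computed from the definition \eqref{eq.pen}, in which the event $T=0$ contributes nothing. The closed forms in \cite[Lemma~17]{Arl09} have $H+1$ in place of $H+\pi$. Both bounds in \eqref{eq.H} also hold for $H+1$, so our results cover either version.
\end{remark}

\subsection{Concentration inequalities: proof of Proposition~\ref{prop.conc}}\label{sec.pf.conc}

Dividing $Y$ by $A$ changes neither $\Delta$ nor the inequalities to be proved. So we assume $A=1$, and then $\smin\le1$.

We use Bernstein's inequality \cite[Corollary~2.11]{BLM13}: if $U_1,\dots,U_d$ are independent and $\sum_i\E|U_i|^j\le\frac{j!}2vc^{j-2}$ for all integers $j\ge2$, then for $x>0$,
\[
\Prob\Bigl(\Bigl|\sum_i(U_i-\E U_i)\Bigr|>x\Bigr)\le2\exp\Bigl(-\frac{x^2}{2(v+cx)}\Bigr).
\]
With $c=4$, $v=32w$ and $x=tw$, where $w>0$ and $0<t\le1$, this reads
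\begin{equation}\label{eq.bern}
\sum_i\E|U_i|^j\le j!\,4^jw\ \ (j\ge2)
\quad\Longrightarrow\quad
\Prob\Bigl(\Bigl|\sum_i(U_i-\E U_i)\Bigr|>tw\Bigr)\le2e^{-t^2w/72}.
\end{equation}
Fix $m$. We show that each of the $D_m+3\le4D_m$ inequalities in \eqref{eq.a}--\eqref{eq.d} fails with probability at most $2e^{-\theta^2\Delta/72}$. A union bound then gives the proposition.

For \eqref{eq.d}, take $U_i=\un_{X_i\in\Il}$, $t=\theta$ and $w=n\pl R(m)/\Rs$. The moment condition holds because $w\ge n\pl$, and $w\ge\Delta$ by \eqref{eq.basic}.

For the other three inequalities, take $t=\theta\smin^2$ and $w=nR(m)/\smin^2$. Then
\[
tw=n\theta R(m),\qquad t^2w\ge\theta^2\Delta,\qquad w\ge\max\{nb(m),D_m\},
\]
so it suffices to check the moment condition in each case.

For \eqref{eq.a}, take $U_i=(Y_i-s_m(X_i))^2-(Y_i-s(X_i))^2$, whose mean is $b(m)$. We have $|U_i|\le4$ and $|U_i|\le4|s_m(X_i)-s(X_i)|$. Hence $\sum_i\E|U_i|^j\le4^jnb(m)\le4^jw$.

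For \eqref{eq.b} and \eqref{eq.c}, condition on the cell to which each $X_i$ belongs. This fixes the counts, and we need only consider counts satisfying the stated restriction. The $Y_i$ are now independent, and those in $\Il$ have mean $\bl$ and variance $\vl$. Put $Z_\lambda:=\Nl(\bhl-\bl)^2$. Each of
\[
np_2(m)=\sum_{\lamm}Z_\lambda\qquad\text{and}\qquad n\Vh(m)=\sum_{\lamm}\vhl
\]
is a sum of $D_m$ conditionally independent terms, and in both sums the term indexed by $\lambda$ has conditional mean $\vl$.

Hoeffding's inequality \cite{Hoe63} states that the average of $k$ independent variables in $[-1,1]$ deviates from its mean by more than $x$ with probability at most $2e^{-kx^2/2}$. Thus, conditionally, $\Prob(Z_\lambda>z)\le2e^{-z/2}$, and integration gives $\E Z_\lambda^j\le2\,j!\,2^j\le j!\,4^j$. Also $0\le\vhl\le\Nl/(\Nl-1)\le2$. As $D_m\le w$, both sums satisfy the moment condition in \eqref{eq.bern}. The resulting probability bounds do not depend on the conditioning, so they hold unconditionally. \qed

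\end{document}
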